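# Quenched and annealed large deviations for super-Brownian motion with random immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full large deviation principles, quenched and annealed, are proved at the level of measures for super-Brownian motion with super-Brownian immigration in every dimension $d\ge3$. The two speeds differ when $d=3$. When $d=4$, the speeds agree but the rates for a positive test function differ at every atypical positive level. When $d\ge5$, these rates agree up to a critical level, beyond which the annealed rate is affine and the conditioned environment forms a condensate. The critical level is always finite if $d=5$, and can be finite or infinite if $d\ge6$.

**Key words:** Super-Brownian motion, random immigration, large deviations, condensation, semilinear heat equation.

**Mathematics Subject Classification (2020):** Primary 60J68, 60F10; Secondary 60K37, 35K58.

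## 1. Introduction and statement of results

A super-Brownian motion that receives new mass at a rate given by a second super-Brownian motion is a basic example of a superprocess in a random medium. Its Gaussian fluctuations are known both after averaging over the medium [HL99] and for a frozen medium [HZ07]. In this paper we determine its large deviations under both laws, and we find when the medium takes part in producing a rare event.

We begin with the model, in the notation of [HZ07]. Fix $p>d$ and put $\phi_p(x)=(1+|x|^2)^{-p/2}$. Let $C_p$ consist of the continuous functions $f$ on $\mathbb R^d$ with $f/\phi_p$ bounded, and let $C_p^+$ be its nonnegative cone. The space $M_p$ of measures with $\langle\mu,\phi_p\rangle<\infty$ carries the topology generated by $C_p$. We write $\lambda$ for Lebesgue measure, $S_t=e^{t\Delta/2}$ for the heat semigroup, and $k_t$ for its kernel. Consider the system
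$$
\partial_tv=\tfrac12\Delta v+v^2,\quad v(0)=f;\qquad
\partial_tu=\tfrac12\Delta u+u^2+v,\quad u(0)=0. \tag{1.1}
$$
For $f\le0$ in $C_p$ it has a global mild solution $(v_f,u_f)$. The environment $\varrho$ and the population $X$ are the $M_p$-valued Markov processes specified, for such $f$, by
$$
E_\mu e^{\langle\varrho_t,f\rangle}=e^{\langle\mu,v_f(t)\rangle},\qquad
E^\varrho_\nu e^{\langle X_t,f\rangle}=\exp\Big\{\langle\nu,v_f(t)\rangle+\int_0^t\langle\varrho_s,v_f(t-s)\rangle ds\Big\}. \tag{1.2}
$$
Subscripts are dropped when $\mu=\nu=\lambda$. The *quenched* law is $P^\varrho$. The *annealed* law $\mathbb P$, with expectation $\mathbb E$, is the joint law of $(\varrho,X)$.

Our starting point is the following result.

**Theorem 1.1 (Hong–Li [HL99], Hong–Zeitouni [HZ07]).** *Let $0\ne f\in C_p^+$. Under $\mathbb P$, the centered variable $\langle X_T,f\rangle$ is asymptotically Gaussian, on the scale $T^{3/4}$ if $d=3$ and $T^{1/2}$ if $d\ge4$. If $d\ge4$, the same holds under $P^\varrho$ for almost every $\varrho$, with the quenched mean as centering. The two limiting variances differ for $d=4$ and agree for $d\ge5$.*

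For deviations of order $T$, the known results are local: they concern one test function and levels near the mean. Hong [H03] obtained local annealed principles for $d=3$ and $d\ge5$, and only an upper bound for $d=4$; see also the survey [Li06]. A local quenched principle for $d\ge4$, with a rate different from the annealed one when $d=4$, is due to Hong [H08]. Related results for occupation times and for deterministic immigration are in [IL93], [L93], [LR95] and [Zh04]. The obstacle to a full principle is that (1.1) blows up for large data, and the Gärtner–Ellis theorem requires steepness at the blow-up threshold.

To describe the rate functions, let $D_{\rm q}$ be the set of $f\in C_p$ for which the first equation of (1.1) has a global mild solution, bounded on finite time intervals. Let $D_{\rm a}\subset D_{\rm q}$ be the set for which the whole system has such a solution.

For $d\ge3$, $\varrho_t$ converges in law to an invariant random measure $\varrho_\infty$ with mean $\lambda$ [D77]. Put
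$$
\Lambda(f)=\log Ee^{\langle\varrho_\infty,f\rangle},\qquad
\zeta=\int_0^1\langle\varrho_s,k_{1-s}\rangle ds,\qquad \Psi(m)=\log Ee^{m\zeta},
$$
with $\Psi(\infty)=\infty$. For $f\in D_{\rm q}$, formula (2.5) below gives $\Lambda(f)=\langle\lambda,f\rangle+\int_0^\infty\langle\lambda,v_f(t)^2\rangle dt$. Since $\zeta$ has mean one and positive variance, $\Psi(m)>m$ for real $m\neq0$. A star denotes the Legendre transform, and LDP means a full large deviation principle with a good rate function.

**Theorem 1.2 (Quenched LDP).** *Let $d\ge3$. For $P$-a.e. $\varrho$, the laws of $X_T/T$ under $P^\varrho$ satisfy the LDP in $M_p$ with speed $T$ and rate*
$$
I_{\rm q}(\mu)=\Lambda^*(\mu)=\sup_{f\in D_{\rm q}}\{\langle\mu,f\rangle-\Lambda(f)\}.
$$

**Theorem 1.3 (Annealed LDP).** *Let $d\ge3$. The laws of $X_T/T$ under $\mathbb P$ satisfy the LDP in $M_p$. If $d=3$, the speed is $\sqrt T$, the rate of $z\lambda$ is $\Psi^*(z)$, and all measures that are not multiples of $\lambda$ have infinite rate. If $d\ge4$, the speed is $T$ and the rate is*
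$$
I_{\rm a}(\mu)=\begin{cases}\sup_{f\in D_{\rm a}}\{\langle\mu,f\rangle-\Psi(\Lambda(f))\},&d=4,\\[2pt]
\sup_{f\in D_{\rm a}}\{\langle\mu,f\rangle-\Lambda(f)\},&d\ge5.\end{cases}
$$

Now let $d\ge4$ and fix $0\ne f\in C_p^+$. Let $J_{\rm q},J_{\rm a}$ be the resulting rate functions of $\langle X_T,f\rangle/T$. Put $\Lambda_f(\theta)=\Lambda(\theta f)$ and
$$
\theta_{\rm q}=\sup\{\theta:\theta f\in D_{\rm q}\},\qquad \theta_{\rm a}=\sup\{\theta:\theta f\in D_{\rm a}\}.
$$
We shall see that $0<\theta_{\rm a}\le\theta_{\rm q}<\infty$.

**Theorem 1.4 (Comparison).**

1. *If $d=4$, then $J_{\rm a}(z)<J_{\rm q}(z)$ for every $z>0$ other than $\langle\lambda,f\rangle$.*
2. *Let $d\ge5$. If $\theta_{\rm a}=\theta_{\rm q}$, then $J_{\rm a}\equiv J_{\rm q}$. Otherwise put $z_c=\Lambda_f'(\theta_{\rm a})\in(\langle\lambda,f\rangle,\infty)$. Then $J_{\rm a}=J_{\rm q}$ on $[0,z_c]$, and*
$$J_{\rm a}(z)=J_{\rm q}(z_c)+\theta_{\rm a}(z-z_c)<J_{\rm q}(z),\qquad z>z_c.$$
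3. *If $d=5$, then $\theta_{\rm a}<\theta_{\rm q}$ for every $f$.*
4. *Let $d\ge6$ and consider the test functions $f(\cdot/r)$. Then $\theta_{\rm a}<\theta_{\rm q}$ for all large $r$. If $f$ is smooth with compact support, then $\theta_{\rm a}=\theta_{\rm q}$ for all small $r$.*

The transition at $z_c$ can be seen in the environment. Let $B_R$ be the centered ball of radius $R$, and put $m_T(R)=\int_{T-R}^T\varrho_s(B_R)ds$. Its mean does not depend on $T$.

**Theorem 1.5 (Condensation).** *Let $d\ge5$ and $\theta_{\rm a}<\theta_{\rm q}$, and consider*
$$
\mathbb P\big(m_T(R)\ge\delta T\ \big|\ \langle X_T,f\rangle\ge zT\big).
$$
*If $\langle\lambda,f\rangle<z<z_c$, this tends to $0$ for all $R,\delta>0$. If $z>z_c$, it tends to $1$ for some $R,\delta>0$.*

**Remarks**

1. For $d\ge5$ the randomness of the medium has no effect on the Gaussian limit. Nevertheless, above $z_c$ the cheapest way to produce a deviation is to put environment mass of order $T$ into a bounded region of space-time.
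2. For $d=5$ and every $f$, the limiting annealed logarithmic moment generating function has finite slope $z_c$ at the end of its domain. Thus steepness fails. The lower bound in the affine range comes from Proposition 2.5.
3. Dimension $6$ is the Sobolev critical dimension of (1.1). The Lyapunov functional used for part 4 of Theorem 1.4 involves the factor $d-6$.
4. For the corresponding comparison for random walks in random environment, see [Y11] and [YZ10].

## 2. Proof of Theorems 1.2 and 1.3

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_q$ for the $L^q$ norm. Constants $A$ may vary, but never depend on time or space variables. Fix $p'\in(d,p)$ and set
$$
\phi=\phi_{p'},\qquad\gamma(t)=S_t\phi,\qquad Kg(t)=\int_0^tS_{t-r}g(r)dr,\qquad\Gamma_t(g)=\int_0^t\langle\varrho_s,g(t-s)\rangle ds.
$$
Then $\|\gamma(t)\|\le A(1+t)^{-d/2}$ and $K\gamma(t)=t\gamma(t)$. For bounded $r$, $S_r\phi$ is comparable to $\phi$. The sets $\{\langle\mu,\phi\rangle\le N\}$ are compact in $M_p$. Since $p>d$ was arbitrary, we may use test functions in $C_{p'}\supset C_p$.

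We need the log-Laplace equation beyond blow-up. For measurable $f,g$ bounded below, define
$$
w[f,g](t,x)=\log E_{\delta_x}\exp\{\langle\varrho_t,f\rangle+\Gamma_t(g)\}\in(-\infty,\infty].
$$
This is increasing and convex in $(f,g)$, and it is at least $S_tf+Kg(t)$ by Jensen's inequality. If $c\ge0$, $f\ge-c$ and $g\ge-c^2$, then $w+c$ is the minimal $[0,\infty]$-valued solution of
$$
U(t)=e^{-2ct}S_t(f+c)+\int_0^te^{-2c(t-r)}S_{t-r}\big(g(r)+c^2+U(r)^2\big)dr. \tag{2.1}
$$
To see this, tilt the law by the martingale $\exp\{c-c\langle\varrho_t,1\rangle-c^2\Gamma_t(1)\}$. This adds killing at rate $2c$ and makes the data nonnegative. The logarithm of the exponential moment of a nonnegative infinitely divisible variable is the sum of its cumulant series. For bounded data, these cumulants are obtained by expanding the log-Laplace equation [I86, Theorem 3.2] in powers of the data, and the resulting series is the minimal solution. Monotone convergence covers unbounded data.

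In particular, every nonnegative supersolution of (2.1) dominates $w+c$. For bounded data, $w$ is bounded on a finite time interval exactly when $w=Sf+K(g+w^2)$ has a bounded solution there, and $w$ is then that solution.

We use two supersolutions. Put $\bar w=S|f|+K|g|$. The function $\bar w(t)/(1-\int_0^t\|\bar w\|)$ shows that
$$
\int_0^T\|\bar w(t)\|dt\le\tfrac12\quad\Longrightarrow\quad |w[f,g]|\le2\bar w\ \text{ on }[0,T]. \tag{2.2}
$$
Direct substitution shows that
$$
4\eta\sup_{t\le T}t^2\|\gamma(t)\|\le1\quad\Longrightarrow\quad w[0,\eta\gamma](t)\le2\eta t\gamma(t)\ \text{ on }[0,T]. \tag{2.3}
$$
Fix $\eta_0>0$ so small that (2.2) applies to $(\eta_0\phi,0)$ with $T=\infty$ and, when $d\ge4$, (2.3) applies to $\eta_0$ with $T=\infty$.

For all $f\in C_{p'}$, set $v_f=w[f,0]$ and $u_f=w[0,v_f]$. By the Lévy–Khintchine representation, (1.2) remains true with $+\infty$ allowed. Likewise, $\log Ee^{\Gamma_t(g)}=\langle\lambda,w[0,g](t)\rangle$ if $g\ge-A\gamma$. The pair $(\varrho,X)$ is a two-type branching Markov process [DGL02], and from the initial state $(\mu,\nu)$,
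$$
\log\mathbb E_{\mu,\nu}e^{\langle X_t,f\rangle}=\langle\mu,u_f(t)\rangle+\langle\nu,v_f(t)\rangle. \tag{2.4}
$$
Finally,
$$
\langle\lambda,v_f(t)\rangle\le\Lambda(f)=\lim_{s\to\infty}\langle\lambda,v_f(s)\rangle. \tag{2.5}
$$
The inequality follows from invariance of $\varrho_\infty$ and Jensen's inequality. The equality then follows from Fatou's lemma.

The theorems rest on five propositions. In them $\alpha\in(0,1)$, and "a.e. finite" refers to Lebesgue measure on $(0,\infty)\times\mathbb R^d$. By (2.5), $v_f$ is a.e. finite whenever $\Lambda(f)<\infty$.

**Proposition 2.1.**

(a) *Let $d\ge3$ and $f\in C_{p'}$, with $v_f$ a.e. finite. Then $|v_{\alpha f}|\le A\gamma$, $\Lambda(\alpha f)<\infty$, and*
$$
\Big\|\sup_{|h|\le1}\big|v_{\alpha f}(t+h)-\Lambda(\alpha f)k_t\big|\Big\|_1\longrightarrow0\qquad(t\to\infty). \tag{2.6}
$$

(b) *Let $d\ge4$ and $|g|\le A\gamma$, with $w[0,g]$ a.e. finite. Then $w[0,\alpha g]$ is bounded and*
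$$
\log Ee^{\alpha\Gamma_T(g)}=\alpha\int_0^T\langle\lambda,g(t)\rangle dt+O(T).
$$
*The error is $o(T)$ if $d\ge5$.*

(c) *Let $d\ge4$ and $f\in C_p$, with $v_f$ and $u_f$ a.e. finite. Then $\alpha f\in D_{\rm a}$ and $\langle\lambda,u_{\alpha f}(T)\rangle=O(T)$.*

**Proposition 2.2.** *Under the assumptions of Proposition 2.1(a), almost surely*
$$T^{-1}\log E^\varrho e^{\langle X_T,\alpha f\rangle}\longrightarrow\Lambda(\alpha f).$$

For the annealed law we use the following notation.

| | $b_T$ | $H(f)$ | $D$ |
|---|---|---|---|
| $d=3$ | $\sqrt T$ | $\Psi(\langle\lambda,f\rangle)$ | $\{f\in C_p:H(f)<\infty\}$ |
| $d=4$ | $T$ | $\Psi(\Lambda(f))$ | $D_{\rm a}$ |
| $d\ge5$ | $T$ | $\Lambda(f)$ | $D_{\rm a}$ |

In each case $H$ is the logarithmic moment generating functional of a random measure. These measures are, respectively, $\zeta\lambda$, the equilibrium with random intensity $\zeta$, and $\varrho_\infty$. Put
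$$H_T(f)=b_T^{-1}\log\mathbb E\exp\{b_T\langle X_T/T,f\rangle\}.$$

**Proposition 2.3.** *Let $d\ge3$. If $f\le0$ is in $C_p$, then $H_T(f)\to H(f)$. If $f\in D$, then $\limsup H_T(\alpha f)<\infty$. Also $\limsup H_T(\eta\phi)<\infty$ for some $\eta>0$.*

**Proposition 2.4.** *Let $Y_n$ be infinitely divisible vectors in $\mathbb R_+^m$, let $b_n\to\infty$, and put $L_n(\theta)=b_n^{-1}\log Ee^{\theta\cdot Y_n}$. Let $L(\theta)=\log Ee^{\theta\cdot\xi}$ for a random vector $\xi$ in $\mathbb R^m_+$, and assume that $L_n(\theta)\to L(\theta)$ for all $\theta\le0$.*

(a) *For open $O$, $\liminf b_n^{-1}\log P(Y_n/b_n\in O)\ge-\inf_OL^*$.*

(b) *If $\limsup L_n(\theta)<\infty$, then $L_n(\alpha\theta)\to L(\alpha\theta)<\infty$.*

Given $f_1,\dots,f_m\in C_p^+$, write
$$
f_\theta=\sum_i\theta_if_i,\qquad Y_T=(\langle X_T,f_i\rangle)_{i\le m},\qquad I(x)=\sup\{\theta\cdot x-H(f_\theta):f_\theta\in D\}.
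$$

**Proposition 2.5.** *If $d\ge4$ and $O\subset\mathbb R^m$ is open, then*
$$\liminf_{T\to\infty} T^{-1}\log\mathbb P(Y_T/T\in O)\ge-\inf_OI.$$

**Proof of Theorems 1.2 and 1.3.** We first treat $Y_T/T$. A convex function $L$ with $L(0)=0$ satisfies
$$
\alpha\theta\cdot x-L(\alpha\theta)\ge\alpha\big(\theta\cdot x-L(\theta)\big). \tag{2.7}
$$
Hence nothing is lost in a Legendre transform by shrinking $\theta$ by a factor arbitrarily close to one. Propositions 2.2 and 2.3, applied to a small multiple of $\phi$, give exponential tightness of $X_T/T$ in $M_p$ under both laws.

In the quenched case, the interior of $\{\theta:\Lambda(f_\theta)<\infty\}$ contains $\{\theta\le0\}$. Almost surely, the convergence in Proposition 2.2 holds at all rational points of this interior, and by convexity at all its points. The Chebyshev upper bound [DZ98, Theorem 4.5.3], together with (2.7) and Proposition 2.4(a), gives the LDP with rate $\sup_\theta\{\theta\cdot x-\Lambda(f_\theta)\}$.

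In the annealed case, apply Proposition 2.4 to $b_TY_T/T$. With Proposition 2.3, it gives $H_T(\alpha f_\theta)\to H(\alpha f_\theta)$ whenever $f_\theta\in D$ and $\alpha<1$. This proves the upper bound with rate $I$. The lower bound is Proposition 2.4(a) for $d=3$ and Proposition 2.5 for $d\ge4$.

Now take a sequence $(f_i)$ in $C_p^+$ that separates measures. The Dawson–Gärtner theorem and the inverse contraction principle [DZ98, Theorems 4.6.1 and 4.2.4] give the LDP in $M_p$, with the supremum in the rate restricted to the span of $(f_i)$. The positive and negative parts of any $f\in C_p$ can be added to the sequence. Since the rate function is unique, the restriction can be dropped.

The second formula for $I_{\rm q}$ follows from (2.7) and Proposition 2.1(a). For $d=3$, the annealed supremum is infinite unless $\mu$ annihilates all $f$ with $\langle\lambda,f\rangle=0$. In that case $\mu=z\lambda$, and the supremum is $\Psi^*(z)$. $\square$

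For Proposition 2.1 we adapt the concave transformation method of [BCMR96], letting the transformation depend on time. Related results on solutions below the blow-up threshold are in [QS25].

**Lemma 2.1.** *Suppose that $|f|\le B$, $|g(t)|\le B(1+t)^{-2}$, and $w[f,g]$ is a.e. finite. For $\alpha,\eta\in(0,1)$ there is $\delta>0$ such that*
$$
w\big[\alpha f-\eta|f|,\ \alpha g-\eta|g|\big](t)\le\frac1{\delta(1+t)},\qquad t\ge0.
$$

**Proof.** Write $w=w[f,g]$, and let $f',g'$ be the modified data. Put
$$
\Phi(t,y)=\frac{y}{1+\delta(1+t)y^+},\qquad W=\alpha\Phi(t,w),
$$
where $\Phi(t,\infty)=1/(\delta(1+t))$. The function $\Phi$ is increasing, concave and $C^1$ in $y$, with $y^2\Phi_y=\Phi^2$ and $\Phi_t=-\delta(\Phi^+)^2$. Hence, where $w$ is finite,
$$
\alpha\Phi_t+\alpha\Phi_y(w^2+g)\ge W^2+\alpha(1-\alpha-\delta)\Phi^2+\alpha\Phi_yg\ge W^2+g', \tag{2.8}
$$
provided $\delta$ is small. The last inequality is clear where $\Phi_y\ge1-\eta$. Elsewhere $\Phi\ge(1-\sqrt{1-\eta})/(\delta(1+t))$, so the term containing $\Phi^2$ exceeds $|g|$. Also $W(0)\ge f'$ if $\delta B\le\eta$.

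To use (2.8) for a possibly singular $w$, choose $c$ with $c,c^2\ge2B$, and put $U=w+c$ and $G=g+c^2+U^2$. Let $U_n$ be the right side of (2.1) with $G$ replaced by $G\wedge n$. These functions are bounded and increase to $U$. By concavity, $W_n=\alpha\Phi(t,U_n-c)$ satisfies, in mild form,
$$
(\partial_t-\tfrac12\Delta+2c)(W_n+c)\ge\alpha\Phi_t+\alpha\Phi_y\,(G\wedge n-2cU_n)+2c(W_n+c).
$$
Here the derivatives of $\Phi$ are evaluated at $(t,U_n-c)$. The right side is bounded below uniformly in $n$, because $\Phi_t$ and $U_n\Phi_y$ are bounded. By (2.8), its a.e. limit is at least $g'+c^2+(W+c)^2$. Fatou's lemma shows that $W+c$ is a nonnegative supersolution of (2.1) for $(f',g')$. $\square$

**Proof of Proposition 2.1.** We treat (a) and (b) together. Let $\mathbf d=(f,0)$ and $\mathbf e=(\phi,0)$ in case (a), and $\mathbf d=(0,g)$ and $\mathbf e=(0,\gamma)$ in case (b). Thus $|\mathbf d|\le A\mathbf e$.

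Let $F_V[\mathbf e]$ solve the linear heat equation with potential $V$ and with initial value and source given by $\mathbf e$. Then $F_0[\mathbf e]$ equals $\gamma$ in case (a) and $t\gamma$ in case (b). In both cases it is at most $A/(1+t)$.

Put $\beta=\sqrt\alpha$. For small $\eta$,
$$
\alpha\mathbf d+\eta\mathbf e\le\beta(\beta\mathbf d-\eta|\mathbf d|)+(1-\beta)\eta_0\mathbf e.
$$
Write $w=w[\alpha\mathbf d]$ and $\tilde w=w[\alpha\mathbf d+\eta\mathbf e]$. Convexity, Lemma 2.1 and the choice of $\eta_0$ give
$$
-\frac A{1+t}\le w\le\tilde w\le\frac A{1+t}.
$$
Subtracting the equations for $\tilde w$ and $w$, we get
$$
\eta F_{2w}[\mathbf e]\le\eta F_{w+\tilde w}[\mathbf e]=\tilde w-w\le\frac A{1+t}.
$$
Since $w=F_w[\alpha\mathbf d]$, the Cauchy–Schwarz inequality in the Feynman–Kac formula yields
$$
w^2\le AF_w[\mathbf e]^2\le AF_{2w}[\mathbf e]\,F_0[\mathbf e]\le\frac{A}{1+t}F_0[\mathbf e]. \tag{2.9}
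$$

In case (a), this gives $\|w(t)\|\le A(1+t)^{-1/2-d/4}$, which is integrable. The Feynman–Kac formula then gives $|w|\le A\gamma$, and $\Lambda(\alpha f)<\infty$ by (2.5). For $1\le r<t$,
$$
|w(t)-S_{t-r}w(r)|\le A\gamma(t)\int_r^\infty\|\gamma(s)\|ds\le Ar^{1-d/2}\gamma(t).
$$
For fixed $r$, the function $\sup_{|h|\le1}|S_{t+h-r}w(r)-\langle\lambda,w(r)\rangle k_t|$ tends to zero in $L^1$, because $w(r)$ is integrable. Letting $r\to\infty$ and using (2.5) proves (2.6).

In case (b), the error term is $\int_0^T\langle\lambda,w(t)^2\rangle dt$, and (2.9) gives $w^2\le A\gamma$. If $d\ge5$, then $\|w(t)\|\le A(1+t)^{-d/4}$ is integrable. Hence $|w|\le At\gamma$, and $\langle\lambda,w(t)^2\rangle\le At^{2-d/2}\to0$.

For (c), take $g=v_{\beta f}$. By (a), $|g|\le A\gamma$. By convexity, $w[0,g]\le\beta u_f$ and $v_{\alpha f}\le\beta g$. Now apply (b) with $\beta$ in place of $\alpha$. The lower bound on $u_{\alpha f}$ follows from Jensen's inequality. $\square$

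**Proof of Proposition 2.2.** Let $|g|\le A\gamma$ and $T\ge1$. For small $\eta$, independent of $T$, (2.3) shows that $w=w[0,\pm\eta T^{-1/2}g]$ satisfies $|w(t)|\le A\eta T^{-1/2}t\gamma(t)$ on $[0,T]$. Therefore
$$
\log E\exp\{\pm\eta T^{-1/2}(\Gamma_T(g)-E\Gamma_T(g))\}=\int_0^T\langle\lambda,w(t)^2\rangle dt\le A\eta^2\sqrt T.
$$
By Chebyshev's inequality and the Borel–Cantelli lemma, almost surely along the integers,
$$
\Gamma_n(g)=\int_0^n\langle\lambda,g(t)\rangle dt+o(n).
$$

Extend $v=v_{\alpha f}$ by zero to negative times. Let $g^+(t)$ and $g^-(t)$ be the supremum and infimum of $v(t-h)$ over $0\le h\le1$. Then $|g^\pm|\le A\gamma$, and $\langle\lambda,g^\pm(t)\rangle\to\Lambda(\alpha f)$ by (2.6). For $T\in[n-1,n]$ we have $\Gamma_n(g^-)\le\Gamma_T(v)\le\Gamma_n(g^+)$. The claim follows from (1.2). $\square$

**Proof of Proposition 2.3.** The scaling $w(t,x)\mapsto Tw(Tt,\sqrt Tx)$ gives
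$$
\log Ee^{m\Gamma_T(k)}=T^{d/2-1}\Psi(mT^{2-d/2}),\qquad m\in\mathbb R. \tag{2.10}
$$
For sources $g,g'\le0$, the difference of the solutions satisfies a linear equation with nonpositive potential. Hence
$$
\big|\log Ee^{\Gamma_T(g)}-\log Ee^{\Gamma_T(g')}\big|\le\int_0^T\|g(t)-g'(t)\|_1dt. \tag{2.11}
$$
In both statements unbounded sources are handled by truncation.

Let $d\ge4$. For $f\le0$, (2.6) and (2.11) allow us to replace $v_f$ by $\Lambda(f)k$, with error $o(T)$. Then (2.10) and $\Psi'(0-)=1$ give $H_T(f)\to H(f)$. The other assertions follow from Proposition 2.1(c) and (2.2)–(2.4).

Let $d=3$, and put $\varepsilon=T^{-1/2}$ and $m=\langle\lambda,f\rangle$. For large $T$, (2.2) gives
$$
|v_{\varepsilon f}(t)-\varepsilon S_tf|\le A\varepsilon^2\gamma(t).
$$
For $f\le0$ we may thus replace $v_{\varepsilon f}$ by $\varepsilon mk$, with error $o(\sqrt T)$, and (2.10) gives the limit. The bound for $\eta\phi$ follows from (2.3).

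For general $f\in D$, put $h=f-mk_1$. Then
$$
v_{\alpha\varepsilon f}(t)\le\alpha\varepsilon mk_{t+1}+(1-\alpha)g_T(t),\qquad g_T(t)=A\varepsilon|S_th|+A\varepsilon^2\gamma(t).
$$
Since $\langle\lambda,h\rangle=0$, we have $\|S_th\|_1\to0$, and so
$$
\|K|Sh|(t)\|\le At^{-3/2}\int_0^t\|S_{r/2}h\|_1dr=o(t^{-1/2}).
$$
Thus $\int_0^T\|Kg_T\|\to0$, and (2.2) gives $\log Ee^{\Gamma_T(g_T)}=o(\sqrt T)$.

Next, $k_{t+1}$ is an average of translates of $k_t$, with weights independent of $t$. Translation invariance, Jensen's inequality and (2.10) give $\log Ee^{\varepsilon m\Gamma_T(k_{\cdot+1})}\le\sqrt T\Psi(m)$. By Hölder's inequality, $\limsup H_T(\alpha f)\le\alpha\Psi(m)$. $\square$

**Proof of Proposition 2.4.** For (a) we use the classical block argument. Let $B$ be an open ball with closure in $O$, and fix an integer $N$. Write $Y_n$ as a sum of $\lfloor b_n/N\rfloor$ i.i.d. vectors. Their common law converges to that of $\xi_1+\dots+\xi_N$, where the $\xi_i$ are independent copies of $\xi$. If all summands lie in $NB$, then $Y_n/b_n\in O$ for large $n$. The lower limit is therefore at least
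$$
N^{-1}\log P(\xi_1+\dots+\xi_N\in NB).
$$
Let $N\to\infty$ and use Cramér's lower bound, which needs no moment assumption [DZ98, Section 6.1].

For (b), the vectors $\xi^{(n)}$ with logarithmic moment generating function $L_n$ converge in law to $\xi$. For large $n$, the variables $e^{\alpha\theta\cdot\xi^{(n)}}$ are bounded in $L^{1/\alpha}$, hence uniformly integrable. $\square$

The limit law in Proposition 2.4 carries no information about the constraint $f\in D_{\rm a}$. To detect this constraint we create a clump in the environment shortly before time $T$. The next lemma bounds its cost.

**Lemma 2.2.** *Let $d\ge4$. There are constants $A_1,N$ such that, for all $\varepsilon\in(0,1)$ and $t>0$, the compact set*
$$
\mathcal K=\{(\mu,\nu):\langle\mu,\phi_p\rangle\ge\varepsilon,\ \langle\mu+\nu,\phi\rangle\le N\varepsilon\}
$$
*satisfies*
$$
\liminf_{T\to\infty}T^{-1}\log\mathbb P_{\varepsilon\lambda,\varepsilon\lambda}\big((\varrho_{T-t},X_{T-t})/T\in\mathcal K\big)\ge-A_1\varepsilon.
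$$

**Proof.** Let $Z=\langle\varrho_{T-t},\phi_p\rangle$, with $T-t\ge1$. The coefficients $v^{(n)}$ of $\theta^n$ in $v_{\theta\phi_p}$ satisfy
$$v^{(1)}=S\phi_p,\qquad v^{(n)}=K\sum_{0<j<n}v^{(j)}v^{(n-j)}\quad(n\ge2).$$
So $\langle\lambda,v^{(n)}(s)\rangle$ is nondecreasing in $s$. By induction and Jensen's inequality, $v^{(n)}(s)\ge s^{n-1}(S_s\phi_p)^n$. All cumulants of $Z$ are nonnegative, so $\mathbb EZ^n\ge\varepsilon\,n!\,c^n$ for a fixed $c>0$. Also $\mathbb Ee^{\eta_0Z}\le A$, so $\mathbb EZ^{2n}\le A(2n)!\,\eta_0^{-2n}$.

The Paley–Zygmund inequality gives
$$
\mathbb P\big(Z^n\ge\tfrac12\varepsilon\,n!\,c^n\big)\ge A^{-1}\varepsilon^2(c\eta_0/2)^{2n}.
$$
Taking $n=\lceil3\varepsilon T/c\rceil$, we get $\mathbb P(Z\ge\varepsilon T)\ge e^{-A_1\varepsilon T-o(T)}$.

By (2.2)–(2.4) and Chebyshev's inequality, there is a fixed $\eta>0$ with
$$
\mathbb P\big(\langle\varrho_{T-t}+X_{T-t},\phi\rangle>N\varepsilon T\big)\le2\exp\{A\varepsilon(1+T)-\eta N\varepsilon T/2\}.
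$$
For large $N$ this is negligible compared with the previous bound. $\square$

**Proof of Proposition 2.5.** For $t>0$, let $\Theta_t$ be the set of $\theta$ such that $u_{f_\theta}$ is finite a.e. on $(0,t)\times\mathbb R^d$. These sets are convex, decrease with $t$, and contain a neighborhood of $0$. By (2.1), $u_{f_\theta}(t,\cdot)\equiv\infty$ if $\theta\notin\Theta_t$. Let $L_t(\theta)=H(f_\theta)$ on the closure of $\Theta_t$, and $L_t=\infty$ elsewhere.

Fix $x\in O$, $t>0$ and a small $\varepsilon$. Split $(\varrho,X)$ into independent processes started from $(1-\varepsilon)(\lambda,\lambda)$ and $\varepsilon(\lambda,\lambda)$. Let $\pi_T(\mu,\nu)$ be the probability that $Y_T/T\in O$, given that the second process is in the state $T(\mu,\nu)$ at time $T-t$. We claim that
$$
\liminf_{T\to\infty}T^{-1}\log\inf_{\mathcal K}\pi_T\ge-(1-\varepsilon)L_t^*(x). \tag{2.12}
$$

By compactness it suffices to consider $T_n\to\infty$ and $(\mu_n,\nu_n)\to(\mu,\nu)$ in $\mathcal K$. The conditional laws of $Y_{T_n}$ are infinitely divisible. By Proposition 2.3 and (2.4), they satisfy the assumption of Proposition 2.4 with
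$$
L(\theta)=(1-\varepsilon)H(f_\theta)+\langle\mu,u_{f_\theta}(t)\rangle+\langle\nu,v_{f_\theta}(t)\rangle.
$$
On all of $\mathbb R^m$, this is the logarithmic moment generating function of a sum of two independent infinitely divisible vectors.

Let $e=\mathbb E_{\mu,\nu}Y_t$. Then $|e|\le A(t)\varepsilon$, uniformly on $\mathcal K$. By Jensen's inequality, the last two terms of $L$ sum to at least $\theta\cdot e$. Since $\mu\ne0$, their sum is infinite off $\Theta_t$. Hence $L(\theta)\ge(1-\varepsilon)L_t(\theta)+\theta\cdot e$, and
$$
L^*\big((1-\varepsilon)x+e\big)\le(1-\varepsilon)L_t^*(x).
$$
For small $\varepsilon$ the point $(1-\varepsilon)x+e$ lies in $O$, so Proposition 2.4(a) proves (2.12).

Combine (2.12) with Lemma 2.2 and let $\varepsilon\to0$. This gives
$$
\liminf_{T\to\infty} T^{-1}\log\mathbb P(Y_T/T\in O)\ge-\inf_O\inf_tL_t^*.
$$
The closed convex functions $L_t$ increase to a limit $L_\infty$. The proper convex function $\inf_tL_t^*$ has Legendre transform $L_\infty$, so its lower semicontinuous hull is $L_\infty^*$. As $O$ is open, the right side equals $-\inf_OL_\infty^*$.

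It remains to show that $L_\infty^*\le I$. Suppose $L_\infty(\theta)<\infty$. Then $\Lambda(f_\theta)\le H(f_\theta)<\infty$. Also $\alpha\theta\in\Theta_t$ for every $t$, because $0$ is interior to $\Theta_t$. Proposition 2.1(c) gives $\alpha^2f_\theta\in D_{\rm a}$, and (2.7) completes the proof. $\square$

## 3. Proof of Theorem 1.4

Fix $0\ne f\in C_p^+$. Section 2, with $m=1$, gives
$$
J_{\rm q}(z)=\Lambda_f^*(z)=\sup_{\theta<\theta_{\rm q}}\{\theta z-\Lambda_f(\theta)\},\qquad
J_{\rm a}(z)=\sup_{\theta<\theta_{\rm a}}\{\theta z-H(\theta f)\}. \tag{3.1}
$$
By Proposition 2.1(a), $\Lambda_f$ is finite on $(-\infty,\theta_{\rm q})$. It is the logarithmic moment generating function of a nonconstant variable, so it is smooth and strictly convex there. By (2.2) and (2.3), $\theta_{\rm a}>0$.

We use a classical bound, as in [W81]. If $w$ is a nonnegative global solution with nonnegative source, then $y(r)=S_{\tau-r}w(s+r)(x)$ satisfies $y'\ge y^2$ on $[0,\tau]$. Hence
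$$
\|S_\tau w(s)\|\le1/\tau. \tag{3.2}
$$
In particular $\theta_{\rm q}<\infty$. If $0<\theta<\theta_{\rm a}$, we can apply (3.2) to $u_{\theta f}$. Since $u_{\theta f}(s+\tau)\ge\tau S_\tau v_{\theta f}(s)$, we obtain
$$
\|S_\tau v_{\theta f}(s)\|\le4/\tau^2,\qquad s\ge0,\ \tau>0. \tag{3.3}
$$

The difference between $d=5$ and $d\ge6$ is contained in two propositions.

**Proposition 3.1.** *If $d=5$, then $\theta_{\rm a}<\theta_{\rm q}$.*

**Proposition 3.2.** *Let $d\ge6$, and let $f$ be smooth with compact support. There is $R<\infty$ such that*
$$
v_{\theta f}(t,x)\le R^{d-4}|x|^{2-d}\qquad\text{for all }|x|\ge R,\ t\ge0,\ 0<\theta<\theta_{\rm q}.
$$

**Proof of Theorem 1.4.** *Part 1.* For $\theta<0$, (2.5) and comparison with spatially constant solutions give
$$0\ge\Lambda_f(\theta)\ge-\langle\lambda,1\wedge|\theta|S_1f\rangle.$$
Thus $\Lambda_f(\theta)=o(|\theta|)$ as $\theta\to-\infty$. For $z>0$, the upper semicontinuous concave function $\theta z-\Psi(\Lambda_f(\theta))$ therefore attains its maximum $J_{\rm a}(z)$ on $(-\infty,\theta_{\rm a}]$, at some point $\theta_*$.

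This function is finite near $0$ by Propositions 2.3 and 2.4(b), and its derivative at $0$ is $z-\langle\lambda,f\rangle\ne0$. So $\theta_*\ne0$, and $\Lambda_f(\theta_*)$ is finite and nonzero. Since $\Psi(m)>m$ for $m\ne0$,
$$
J_{\rm a}(z)<\theta_*z-\Lambda_f(\theta_*)\le J_{\rm q}(z).
$$

*Parts 2 and 3.* Part 2 follows from (3.1) and strict convexity, since $H=\Lambda$. Part 3 is Proposition 3.1.

*Part 4.* Write $f_r=f(\cdot/r)$. Scaling gives
$$
v_{\theta r^{-2}f_r}(t,x)=r^{-2}v_{\theta f}(t/r^2,x/r),
$$
so $\theta_{\rm q}(f_r)=r^{-2}\theta_{\rm q}(f)$. On the other hand, (3.3) with $s=0$ and $\tau=r^2$ gives $\theta_{\rm a}(f_r)\le4r^{-4}/S_1f(0)$. This settles the case of large $r$.

Now let $f$ and $R$ be as in Proposition 3.2, and let $rR\le1/2$. For $0<\theta<\theta_{\rm q}(f_r)$, the function $v=v_{\theta f_r}$ is at most $r^2R^2|x|^{-4}\le\frac14|x|^{-4}$ on $|x|\ge1/2$. On $|x|\le1/2$ we use the elementary bound $v\le v^2/8+2$. In both regions,
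$$
v\le\tfrac18v^2+\tfrac12|x|^{-4}.
$$
Put $W=\frac14v+\frac12|x|^{-2}$. Since $-\frac12\Delta|x|^{-2}=(d-4)|x|^{-4}$,
$$
(\partial_t-\tfrac12\Delta)W\ge\tfrac14v^2+|x|^{-4}\ge W^2+v.
$$
This also holds in mild form, because $|x|^{-2}$ is the Green potential of $(d-4)|x|^{-4}$. Hence $u_{\theta f_r}\le W$ is a.e. finite, and Proposition 2.1(c) gives $\theta\le\theta_{\rm a}(f_r)$. $\square$

**Proof of Proposition 3.1.** We use the universal bound of [PQS07, Theorem 3.1]. It states that, for $1<q<d(d+2)/(d-1)^2$, every nonnegative classical solution of $\partial_tv=\Delta v+v^q$ on $(0,\infty)\times\mathbb R^d$ satisfies $v\le C(d,q)t^{-1/(q-1)}$. It applies to $d=5$ and $q=2$, since $2<35/16$.

Suppose that $\theta_{\rm a}=\theta_{\rm q}$. By monotone convergence, $v=v_{\theta_{\rm q}f}$ satisfies both $\|v(s)\|\le A/s$ and (3.3). It is also bounded for small times. Therefore
$$
\int_0^\infty\|S_\tau v(s)\|d\tau\le\int_0^\infty\min\Big(\frac As,\frac4{\tau^2}\Big)d\tau=4\sqrt{A/s}.
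$$
Fix $s$ so that this is less than $1/4$.

By continuous dependence in $L^1\cap L^\infty$, for some $\theta>\theta_{\rm q}$ the function $v_{\theta f}$ is bounded on $[0,s]$ and satisfies $\int_0^\infty\|S_\tau v_{\theta f}(s)\|d\tau\le1/2$. By (2.2) it is global. This contradicts the definition of $\theta_{\rm q}$. $\square$

**Proof of Proposition 3.2.** By scaling, assume that $f$ is supported in $B_1$. Let $v=v_{\theta f}$ with $0<\theta<\theta_{\rm q}$. In this proof, constants $A$ depend only on $d$, and integrals without limits are over $\mathbb R^d$.

*Step 1: a Lyapunov functional.* On bounded time intervals, $v$ and its derivatives have Gaussian decay, so we may integrate by parts. Put
$$
\mathcal E(t)=\int\Big(\tfrac14|x|^2|\nabla v|^2-\tfrac13|x|^2v^3-\tfrac d6v^2\Big).
$$
Using the equation and the Pohozaev identity $\int\Delta v\,(x\cdot\nabla v)=\frac{d-2}2\int|\nabla v|^2$, we find
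$$
\begin{aligned}
\mathcal E'&=-\int|x|^2(\partial_tv)^2-\int\partial_tv\,\big(x\cdot\nabla v+\tfrac d3v\big)\\
&=-\int|x|^2(\partial_tv)^2-\frac{d-6}{12}\int|\nabla v|^2 .
\end{aligned}
$$
By Proposition 2.1(a), $\int_0^\infty\|v(t)\|dt<\infty$. So $v$ is at most a $\theta$-dependent multiple of $S_tf$, and the negative terms of $\mathcal E(t)$ tend to zero as $t\to\infty$. With $E_0=\frac14\theta_{\rm q}^2\int|x|^2|\nabla f|^2$, it follows that
$$
\mathcal E(t)\le E_0,\qquad\int_0^\infty\big\||x|\,\partial_tv\big\|_2^2\,dt\le E_0. \tag{3.4}
$$

*Step 2: a rough bound.* We use Alexandrov reflection. If $|x|\ge|y|+2$, then $B_1$ lies on the same side as $y$ of the hyperplane bisecting $x$ and $y$. The maximum principle in that half-space gives $v(t,x)\le v(t,y)$. For $|x|\ge4$ this applies to all $|y|\le|x|/2$. Then (3.2) with $\tau=|x|^2$ gives
$$
v(t,x)\le A|x|^{-2},\qquad|x|\ge4. \tag{3.5}
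$$

*Step 3: a barrier.* Let $R\ge8$, and let $t_*\in(0,\infty]$ be the first time at which $\max_{|x|=R}v=1/(2R^2)$. Put
$$
W(x)=\frac1{2R^2}\Big(2\big(|x|/R\big)^{2-d}-\big(|x|/R\big)^{1-d}\Big).
$$
On $|x|\ge R$ we have $-\frac12\Delta W=\frac{d-1}4R^{-4}(|x|/R)^{-1-d}\ge W^2$. By comparison,
$$
v(t,x)\le R^{d-4}|x|^{2-d},\qquad|x|\ge R,\ t\le t_*. \tag{3.6}
$$
It remains to choose $R$, independently of $\theta$, so that $t_*=\infty$.

*Step 4: an $L^2$ estimate.* Fix a smooth $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$. For $N\ge1$, put $\psi(x)=|x|^2\chi(x/(NR))$. Multiplying the equation by $\psi v$ and adding $3\mathcal E$ gives
$$
3\mathcal E+\int\psi v\,\partial_tv=\int\Big(\tfrac34|x|^2-\tfrac12\psi\Big)|\nabla v|^2-\int(|x|^2-\psi)v^3-\int\Big(\tfrac d2-\tfrac14\Delta\psi\Big)v^2 .
$$
By Hardy's inequality $\int|x|^2|\nabla v|^2\ge\frac{d^2}4\int v^2$, the first term on the right is at least $2\|v\|_2^2$. The other two integrands vanish on $B_{NR}$. For $t\le t_*$, (3.6) bounds their integrals by $AR^{d-4}N^{4-d}$. Moreover,
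$$
\Big|\int\psi v\,\partial_tv\Big|\le\|v\|_2^2+N^2R^2\big\||x|\,\partial_tv\big\|_2^2 .
$$
Hence, for $t\le t_*$,
$$
\|v(t)\|_2^2\le3E_0+N^2R^2\big\||x|\,\partial_tv\big\|_2^2+AR^{d-4}N^{4-d}. \tag{3.7}
$$

*Step 5: conclusion.* Suppose that $t_*<\infty$, and take $x_*$ with $|x_*|=R$ and $v(t_*,x_*)=1/(2R^2)$. Extend $v$ by zero to negative times. By (3.5), $\partial_tv\le\frac12\Delta v+AR^{-2}v$ in the ball of radius $R/2$ about $x_*$. The parabolic mean value inequality, followed by (3.7) and (3.4), gives
$$
\frac14=R^4v(t_*,x_*)^2\le AR^{2-d}\int_{t_*-R^2}^{t_*}\|v(t)\|_2^2dt\le A\big(E_0N^2R^{4-d}+N^{4-d}\big).
$$
This is false if we choose first $N$ and then $R$ large. Neither choice depends on $\theta$. $\square$

## 4. Proof of Theorem 1.5

Let $Q=[0,R]\times B_R$, so that $m_T(R)=\Gamma_T(1_Q)$. The function $J_{\rm a}$ is finite, continuous and increasing on $[\langle\lambda,f\rangle,\infty)$. By Theorem 1.3,
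$$
\mathbb P(\langle X_T,f\rangle\ge zT)=e^{-TJ_{\rm a}(z)+o(T)}. \tag{4.1}
$$

Suppose first that $\langle\lambda,f\rangle<z<z_c$. Then $z=\Lambda_f'(\theta)$ for some $\theta\in(0,\theta_{\rm a})$. Choose $\alpha<1$ with $\theta'=\theta/\alpha^2<\theta_{\rm a}$. For small $\eta>0$,
$$
g:=\alpha^{-1}(v_{\theta f}+\eta1_Q)\le\alpha v_{\theta'f}+(1-\alpha)\eta_0\gamma.
$$
By convexity $w[0,g]$ is finite. Proposition 2.1(b) and (1.2) give
$$
\log\mathbb E\exp\{\theta\langle X_T,f\rangle+\eta\,m_T(R)\}=T\Lambda_f(\theta)+o(T).
$$
By Chebyshev's inequality,
$$
\mathbb P\big(\langle X_T,f\rangle\ge zT,\ m_T(R)\ge\delta T\big)\le e^{-T(J_{\rm a}(z)+\eta\delta)+o(T)}.
$$
Comparison with (4.1) proves the first assertion.

Now let $z>z_c$. Choose $\theta\in(\theta_{\rm a},\theta_{\rm q})$ such that $\kappa:=\theta z-\Lambda_f(\theta)-J_{\rm a}(z)>0$. Put $v=v_{\theta f}$ and $g=v1_{Q^c}$. For each $t$, $\|Kg(t)\|\to0$ as $R\to\infty$. Also $\|Kg(t)\|\le At\|\gamma(t)\|$, which is integrable because $d\ge5$. So for large $R$, (2.2) shows that $w[0,2g]$ is finite. Proposition 2.1(b) gives
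$$
\log\mathbb E\exp\{\theta\langle X_T,f\rangle-\Gamma_T(v1_Q)\}=T\Lambda_f(\theta)+o(T).
$$
Take $\delta=\kappa/(2\sup v)$. On $\{m_T(R)<\delta T\}$ we have $\Gamma_T(v1_Q)\le\kappa T/2$, and hence
$$
\mathbb P\big(\langle X_T,f\rangle\ge zT,\ m_T(R)<\delta T\big)\le e^{-T(J_{\rm a}(z)+\kappa/2)+o(T)}.
$$
Comparison with (4.1) proves the second assertion. $\square$
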